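\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
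\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\claimend}{\hfill$\blacktriangleleft$}

\begin{document}

\title[Visibility without pseudoconvexity]{Non-pseudoconvex visibility domains
with twice differentiable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci asked whether a domain with $\smoo^1$ boundary can have the visibility
property for the Kobayashi distance without being pseudoconvex. We show that it
can, in every dimension $n\geq2$. The boundaries of our examples are twice
differentiable at every point and have bounded curvature. Hence the theorem of
Nikolov, \"Okten and Thomas, that visibility domains with $\smoo^2$ boundary are
pseudoconvex, is sharp. More precisely:
\begin{itemize}
\item[(i)] Every smoothly bounded domain in $\C^n$ can be turned into a visibility
domain with such a boundary by a $\smoo^1$-small deformation that leaves the
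boundary unchanged outside a set of arbitrarily small area.
\item[(ii)] The new boundary is smooth and strongly convex outside a compact,
totally disconnected set.
\item[(iii)] The Levi form of a bounded visibility domain with twice
differentiable boundary is non-negative on a residual subset of the boundary, but
it can be negative definite on any proportion less than one of the area.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

Eberlein and O'Neill \cite{EO} singled out the non-positively curved manifolds in
which geodesics joining two distinct points at infinity have to pass through a
fixed compact set. Bharali and Zimmer \cite{BZ17} formulated a version of this
property for the Kobayashi distance of a bounded domain in $\C^n$. It is now
called \emph{visibility}. It has been used to extend holomorphic maps and
isometries to the boundary and to prove theorems of Wolff--Denjoy type; see
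\cite{BZ17,BM,BNT,BZ23,CMS,CGMS}.
\smallskip

The definition of visibility does not mention pseudoconvexity, yet the first
examples were all pseudoconvex. Non-pseudoconvex examples were found by Banik
\cite{Ban}. Their boundaries are not hypersurfaces: they are disconnected and
contain pieces of real codimension at least two. This led to the following
question of Bracci, recorded as \cite[Question~5.1]{Ban}.

\begin{question}[Bracci]\label{Q:Bracci}
Does there exist a non-pseudoconvex visibility domain with $\smoo^1$ boundary?
\end{question}

The strongest earlier result that we know of points towards a negative answer.

\begin{result}[Nikolov--\"Okten--Thomas {\cite[Theorem~1]{NOT}}]\label{R:NOT}
A bounded domain in $\C^n$ that has $\smoo^2$ boundary and has the visibility
property is pseudoconvex.
\end{result}

We prove that the answer to Question~\ref{Q:Bracci} is nevertheless positive.
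It stays positive if $\smoo^1$ is replaced by $\smoo^{1,1}$, and even if second
derivatives are required to exist everywhere. What Result~\ref{R:NOT} really
depends on is the \emph{continuity} of the second derivatives.
\smallskip

We need a few definitions to state our results. For a bounded domain
$\OM\subset\C^n$, we write $k_\OM$ for the Kobayashi distance, $F_\OM$ for the
Kobayashi--Royden metric, and $\delta_\OM$ for the Euclidean distance to
$\bdy\OM$.

\begin{definition}\label{D:ag}
Let $\lambda\geq1$ and $\kappa\geq0$. An absolutely continuous curve
$\sigma:[a,b]\to\OM$ is a \emph{$(\lambda,\kappa)$-almost-geodesic} if
$F_\OM(\sigma(t);\sigma'(t))\leq\lambda$ for almost every $t$, and
\[
\lambda^{-1}|s-t|-\kappa\leq k_\OM(\sigma(s),\sigma(t))\leq\lambda|s-t|+\kappa
\qquad\text{for all }s,t\in[a,b].
\]
\end{definition}

\begin{definition}\label{D:vis}
A bounded domain $\OM$ is a \emph{$(\lambda,\kappa)$-visibility domain} if the
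following holds for any two distinct points $p,p'\in\bdy\OM$. There are
neighbourhoods $V$ of $p$ and $V'$ of $p'$, with disjoint closures, and a compact
set $K\subset\OM$ that meets every $(\lambda,\kappa)$-almost-geodesic from
$V\cap\OM$ to $V'\cap\OM$. If this is so for all $\lambda\geq1$ and
$\kappa\geq0$, then $\OM$ is a \emph{visibility domain}.
\end{definition}

\begin{definition}\label{D:twice}
A function is \emph{twice differentiable} if it is of class $\smoo^1$ and its
gradient is differentiable at every point. A domain has \emph{twice
differentiable boundary} if near each boundary point, after a rigid motion of
$\R^{2n}$, it has the form $\{x_{2n}<\varphi(x_1,\dots,x_{2n-1})\}$ with
$\varphi$ twice differentiable.
\end{definition}

Such a boundary has a second fundamental form and a Levi form at every point.
They are given by the usual formulas in terms of any twice differentiable local
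defining function. We say that it has \emph{bounded curvature} if the second
fundamental form is bounded. In that case it is of class $\smoo^{1,1}$.

\subsection{Visibility domains of arbitrary shape}
Our main theorem says that, below the class $\smoo^2$, visibility puts no
restriction on the overall shape of a domain. By the \emph{area} of a subset of a
hypersurface we mean its $(2n-1)$-dimensional Hausdorff measure.

\begin{theorem}\label{T:main}
Let $D\subset\C^n$, $n\geq2$, be a bounded domain with $\smoo^\infty$ boundary,
and let $\eps>0$. There exists a bounded visibility domain $\OM\subset\C^n$ with
the following properties.
\begin{enumerate}
\item $\OM=\Phi(D)$ for a $\smoo^1$ diffeomorphism $\Phi$ of $\C^n$ with
$\|\Phi-\mathrm{id}\|_{\smoo^1}<\eps$.
\item $\bdy\OM$ is twice differentiable, and its curvature is bounded by a
constant that depends only on $D$.
\item There is a compact, totally disconnected set $S\subset\bdy\OM$ such that
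$\bdy\OM\setminus S$ is $\smoo^\infty$ and strongly convex.
\item Outside a subset of $\bdy D$ of area less than $\eps$, every point of
$\bdy D$ belongs to $\bdy\OM$, and the two domains have the same outward normal
and the same second fundamental form there.
\end{enumerate}
If $D$ is not pseudoconvex and $\eps$ is small enough, then $\OM$ is not
pseudoconvex.
\end{theorem}

\begin{corollary}\label{C:Bracci}
For every $n\geq2$ there is a bounded, non-pseudoconvex visibility domain in
$\C^n$ whose boundary is twice differentiable with bounded curvature and whose
closure is $\smoo^1$-diffeomorphic to the closed ball. In particular, the answer
to Question~\ref{Q:Bracci} is yes.
\end{corollary}

\subsection{What visibility implies about the Levi form}
Our second theorem describes what is left of Result~\ref{R:NOT} when the second
derivatives exist but need not be continuous.

\begin{theorem}\label{T:converse}
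Let $\OM\subset\C^n$, $n\geq2$, be a bounded domain with twice differentiable
boundary. Suppose that $\OM$ is a $(\lambda,\kappa)$-visibility domain for some
$\lambda\geq1$ and $\kappa>0$. Then the Levi form of $\bdy\OM$ is positive
semi-definite at every point at which the second fundamental form is continuous.
In particular, it is positive semi-definite on a dense $G_\delta$ subset of
$\bdy\OM$.
\end{theorem}

For a $\smoo^2$ boundary this gives back Result~\ref{R:NOT}. In general the set
of exceptional points is meagre, but it need not be small in measure.

\begin{corollary}\label{C:measure}
For all $n\geq2$ and $\theta<1$ there is a bounded visibility domain
$\OM\subset\C^n$, with twice differentiable boundary of bounded curvature, whose
Levi form is negative definite on a set of area greater than
$\theta\cdot\operatorname{area}(\bdy\OM)$.
\end{corollary}

\subsection{Convexity outside a totally disconnected set}
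To prove that a domain is a visibility domain, it is enough to control its
boundary outside a totally disconnected set. Criteria of this kind are due to
Bharali--Zimmer \cite[Theorem~1.4]{BZ23} and Chandel--Maitra--Sarkar
\cite[Theorem~1.3]{CMS}. Chandel--Gorai--Maitra--Sarkar
\cite[Theorem~1.6]{CGMS} proved the general statement that visibility between the
points outside a totally disconnected subset of the boundary implies visibility.
The work in Theorem~\ref{T:main} therefore lies in pushing all the concavity of a
hypersurface into a totally disconnected set without losing control of its second
derivatives. This is done by the following theorem on functions of real
variables. Here a \emph{continuum} is a non-empty compact connected set, and it
is \emph{non-degenerate} if it has more than one point.

\begin{theorem}\label{T:function}
Let $m\geq2$, let $\mu$ be a finite Borel measure on $\R^m$, and let
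$0<\eps\leq1$. There exist a $\Z^m$-periodic, twice differentiable function
$w:\R^m\to\R$ and a closed set $\Sigma\subset\R^m$ such that:
\begin{itemize}
\item[(a)] $|w|+|\nabla w|\leq\eps$ and $\|\Hess w\|\leq7$ on $\R^m$;
\item[(b)] $\Sigma$ contains no non-degenerate continuum;
\item[(c)] on $\R^m\setminus\Sigma$, the function $w$ is $\smoo^\infty$ and
$\Hess w\geq\mathrm{Id}$;
\item[(d)] $w$, $\nabla w$ and $\Hess w$ vanish outside a set of $\mu$-measure at
most $\eps$.
\end{itemize}
\end{theorem}

Two earlier results are close to this one. Pokorn\'y and Rmoutil \cite{PR}
constructed continuous, non-convex functions on the plane that are locally convex
outside a totally disconnected set. B\"ar and Hanke \cite{BH}, following Gromov,
constructed $\smoo^{1,1}$ approximations that satisfy a prescribed open
second-order condition on a dense open set. A dense open set is not enough for our
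purpose, because its complement may contain curves.

We add up rapidly oscillating corrugations, a device that goes back to Nash
\cite{Nash}. Each corrugation raises the Hessian slightly on a network of thin
walls and lowers it by a negligible amount elsewhere. The gains tend to zero,
which gives twice differentiability. Their sum diverges, which prevents any
non-degenerate continuum from staying inside $\Sigma$. A stopping rule keeps the
Hessian bounded.
\smallskip

Section~\ref{S:prelim} collects the auxiliary facts that we need.
Theorems~\ref{T:function}, \ref{T:main} and \ref{T:converse} are proved in
Sections~\ref{S:function}, \ref{S:main} and \ref{S:converse}, respectively. The
two corollaries are obtained from the examples in Section~\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

We write $B(x,r)$ for an open Euclidean ball and $\D$ for the unit disc in $\C$.
The Hessian $\Hess$ is always the real Hessian, and $\|\cdot\|$ is the operator
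norm.

\subsection{Topological results}
The first fact is the boundary bumping theorem; see \cite[Chapter~V]{Nad}.

\begin{result}\label{R:bump}
Let $K\subset\R^m$ be a continuum, let $x\in K$, and suppose that
$K\not\subset\overline{B}(x,r)$. Then $K\cap\overline{B}(x,r)$ contains a
continuum that contains $x$ and meets $\bdy B(x,r)$.
\end{result}

\begin{lemma}\label{L:union}
If none of the closed sets $\Sigma_1,\dots,\Sigma_l\subset\R^m$ contains a
non-degenerate continuum, then neither does their union.
\end{lemma}

\begin{proof}
Suppose that the union contains a non-degenerate continuum $K$. There is a point
$x\in K\setminus\Sigma_l$. Apply Result~\ref{R:bump} to a small closed ball about
$x$ that misses $\Sigma_l$. We get a non-degenerate continuum in
$\Sigma_1\cup\dots\cup\Sigma_{l-1}$. The lemma follows by induction on $l$.
\end{proof}

We shall also use two standard facts. A sequence of continua in a compact metric
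space has a subsequence that converges to a continuum in the Hausdorff distance
\cite[Chapter~IV]{Nad}. A pointwise limit of continuous functions on a locally
compact metric space is continuous at the points of a dense $G_\delta$ set
\cite[\S24]{Kec}.

\subsection{Estimates for the Kobayashi distance and metric}
Both estimates below are classical. We give the short proofs in order to make
clear that neither needs $\OM$ to be pseudoconvex.

\begin{lemma}\label{L:estimates}
Let $\OM=\{\rho<0\}$ be a bounded domain, where $\rho\in\smoo^1(\C^n)$ has a
Lipschitz gradient that does not vanish on $\bdy\OM$. Fix $o\in\OM$.
\begin{enumerate}
\item There is a constant $C_0$ such that
\[
k_\OM(o,z)\leq C_0+\tfrac12\log\big(1/\delta_\OM(z)\big)
\qquad\text{for all }z\in\OM.
\]
\item Suppose that $q\in\bdy\OM$ and that $\rho(z)-\frac12|z|^2$ is convex on
$B(q,2r)$. Then there is a constant $C_1$ such that
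\[
|v|\leq C_1\,\delta_\OM(z)^{1/2}F_\OM(z;v)
\qquad\text{for all }z\in\OM\cap B(q,r),\ v\in\C^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L>0$ be a Lipschitz constant for $\nabla\rho$, and put
$R=L^{-1}\min_{\bdy\OM}|\nabla\rho|$. Let $p\in\bdy\OM$ have outward unit normal
$\nu_p$. The inequality
\[
\rho(z)\leq\nabla\rho(p)\cdot(z-p)+\tfrac L2|z-p|^2
\]
shows that $B(p-R\nu_p,R)\subset\OM$. If $\delta_\OM(z)<R$ and $p$ is a boundary
point nearest to $z$, then $z=p-\delta_\OM(z)\nu_p$. Comparison with the ball
gives
\[
k_\OM(p-R\nu_p,z)\leq\tfrac12\log\big(2R/\delta_\OM(z)\big).
\]
The centres $p-R\nu_p$ lie in the compact set $\{\delta_\OM\geq R\}\cap\OM$, on
which $k_\OM(o,\cdot)$ is bounded. This proves (1).
\smallskip

For (2), let $f:\D\to\OM$ be holomorphic with $f(0)=z\in B(q,r)$. Put
$t=\min\{1/2,\,r/\diam\OM\}$. By the Schwarz lemma, $f$ maps the disc
$\{|\zeta|\leq t\}$ into $B(q,2r)$. Hence $\rho\circ f-\frac12|f-z|^2$ is
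subharmonic near that disc. Since $\rho\circ f<0$, the sub-mean value inequality
gives
\[
\rho(z)\leq-\frac1{4\pi}\int_0^{2\pi}|f(te^{i\theta})-z|^2\,d\theta
\leq-\frac{t^2}{2}|f'(0)|^2.
\]
As $|\rho|\leq C\delta_\OM$ on $\OM$, we get
$|f'(0)|\leq C_1\delta_\OM(z)^{1/2}$ with $C_1$ independent of $f$ and $z$. This
is (2).
\end{proof}

\subsection{Boundary points with a negative Levi eigenvalue}
The next lemma is the usual argument of Levi, carried out under our weaker
regularity assumption.

\begin{lemma}\label{L:Levi}
Let $\rho$ be a twice differentiable local defining function for a bounded domain
$\OM$ near $p\in\bdy\OM$. Suppose that the Levi form has a negative eigenvalue at
$p$. Then there is an injective polynomial map $\Psi:\C^2\to\C^n$, with
$\Psi(0)=p$, such that $u=\rho\circ\Psi$ satisfies
\begin{equation}\label{E:normal}
du(0)=\re\,d\zeta_2,\qquad
\Hess u(0)\text{ is negative definite on }\C\times\{0\}.
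\end{equation}
Moreover, $\OM$ is not pseudoconvex.
\end{lemma}

\begin{proof}
Choose a complex tangent vector $v$ at $p$ on which the Levi form is negative,
and a vector $e$ such that $d\rho(p)(\zeta e)=\re\zeta$ for all $\zeta\in\C$.
Since $\nabla\rho$ is differentiable at $p$, Taylor's formula holds to second
order:
\[
\rho(p+\zeta_1v)=\re(\beta\zeta_1^2)-c|\zeta_1|^2+o(|\zeta_1|^2),
\]
where $\beta\in\C$ and $c>0$. Put
$\Psi(\zeta_1,\zeta_2)=p+\zeta_1v+(\zeta_2-\beta\zeta_1^2)e$. This map is
injective because $v$ and $e$ are linearly independent over $\C$. We have
$du(0)=\re\,d\zeta_2$ and $u(\zeta_1,0)=-c|\zeta_1|^2+o(|\zeta_1|^2)$, which
gives \eqref{E:normal}.
\smallskip

Fix a small $r>0$. Then $u(\zeta_1,0)<0$ for $0<|\zeta_1|\leq r$, and $u$ is
strictly increasing in $\re\zeta_2$ near these points and near the origin. So for
small $t>0$ the analytic discs $\{\Psi(\zeta_1,-t):|\zeta_1|\leq r\}$ lie in
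$\OM$. As $t\to0$, their boundaries remain in a compact subset of $\OM$, while
their centres tend to $p$. By the maximum principle, $-\log\delta_\OM$ is not
plurisubharmonic.
\end{proof}

\section{Functions that are convex outside a totally disconnected set}
\label{S:function}

This section is devoted to the proof of Theorem~\ref{T:function}. We first
describe the profile of a single corrugation.

\begin{lemma}\label{L:profile}
Let $0<\eta<1/4$. There exist $d\in(0,\eta)$ and a $1$-periodic function
$h\in\smoo^\infty(\R)$, vanishing outside $(-\eta,\eta)+\Z$, such that
\[
-\eta\leq h''\leq1\ \text{ on }\R,\qquad h''=1\ \text{ on }[-d,d]+\Z.
\]
\end{lemma}

\begin{proof}
Choose a non-zero even function $g_2\in\smoo_c^\infty(\{\eta/2<|t|<\eta\})$ with
$0\leq g_2\leq1$. For $0<d<\eta/4$, choose an even function
$g_1\in\smoo_c^\infty((-2d,2d))$ with $0\leq g_1\leq1$ and $g_1=1$ on $[-d,d]$.
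If $d$ is small, then $\gamma=\int g_1\big/\int g_2$ is at most $\eta$. The
function $g=g_1-\gamma g_2$ is even and has integral zero. Therefore
$t\mapsto\int_{-\infty}^t(t-s)g(s)\,ds$ has compact support in $(-\eta,\eta)$.
Let $h$ be its $1$-periodic extension.
\end{proof}

\subsection{The construction}\label{SS:construction}
Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and let $N=15m$. For
$1\leq i,j\leq m$ put
\[
v_{ji}=Ne_j+e_i\in\Z^m,\qquad P_{ji}=N^{-2}\,v_{ji}\otimes v_{ji}.
\]
We need two properties of these vectors. First, for fixed $j$ they all point
nearly in the direction $e_j$:
\begin{equation}\label{E:P}
\|P_{ji}-e_j\otimes e_j\|\leq3/N,\qquad\|P_{ji}\|\leq2.
\end{equation}
Second, $v_{j1},\dots,v_{jm}$ is a basis of $\R^m$ for each $j$. So there is
$c_0>0$ such that
\begin{equation}\label{E:basis}
\max_i|v_{ji}\cdot y|\geq c_0|y|\qquad\text{for all }y\in\R^m
\text{ and all }j.
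\end{equation}

Put $\eps_k=2^{-k}\eps$. We construct, by induction on $k\geq1$, smooth periodic
functions $w_k$ and continuous periodic functions
$b_{1,k},\dots,b_{m,k}$. Here \emph{periodic} means $\Z^m$-periodic. The function
$b_{j,k}$ records how much the Hessian has been raised in the direction $e_j$
during the first $k$ stages. We write $W_k=w_1+\dots+w_k$, and we start from
$W_0=0$, $b_{j,0}=0$ and $s_0=r_0=1$. Stage $k$ consists of the following
choices, made in the order given.
\smallskip

\noindent{\bf Step 1: the cut-off functions.}
For each $j$, choose a smooth periodic function $\chi_{j,k}$ with values in
$[0,1]$ such that
\begin{equation}\label{E:cutoff}
\chi_{j,k}=1\ \text{ on }\{b_{j,k-1}\leq3\},\qquad
\chi_{j,k}=0\ \text{ on }\{b_{j,k-1}\geq3+1/k\}.
\end{equation}
This is possible because the two sets are disjoint compact subsets of the torus
$\R^m/\Z^m$.
\smallskip

\noindent{\bf Step 2: the profile.}
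Choose $\eta_k>0$ with $4m\eta_k\leq\eps_k$ and
$2m^2\eta_k\,\mu(\R^m)\leq\eps_k$. Let $h_k$ and $d_k$ be given by
Lemma~\ref{L:profile} for $\eta=\eta_k$.
\smallskip

\noindent{\bf Step 3: the scale of the earlier stages.}
Choose $s_k\in(0,s_{k-1}/2]$ so small that
\begin{equation}\label{E:sk}
\|\Hess W_{k-1}(x)-\Hess W_{k-1}(y)\|\leq1/k
\qquad\text{whenever }|x-y|\leq s_k.
\end{equation}

\noindent{\bf Step 4: the frequency.}
For a positive integer $q_k$ and a phase $\tau_k\in[0,1]$, define
\begin{gather*}
\ell_{jik}(x)=q_k\,v_{ji}\cdot x+\tau_k,\qquad
w_k=\frac1{mkN^2q_k^2}\sum_{i,j}\chi_{j,k}\cdot(h_k\circ\ell_{jik}),\\
c_{jik}=\frac1{mk}\,\chi_{j,k}\cdot\max\{h_k''\circ\ell_{jik},\,0\}.
\end{gather*}
These functions are periodic because $q_kv_{ji}\in\Z^m$. As $q_k\to\infty$, we
have $|w_k|+|\nabla w_k|=O(1/q_k)$ and
\[
\Hess w_k=\frac1{mk}\sum_{i,j}\chi_{j,k}\cdot(h_k''\circ\ell_{jik})\,P_{ji}
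+O(1/q_k),
\]
uniformly in $x$ and $\tau_k$. Since $h_k''\geq-\eta_k$, replacing $h_k''$ by its
positive part changes the main term by a matrix of norm at most
$2m\eta_k\leq\eps_k/2$. Hence we can fix $q_k>q_{k-1}$ (with $q_0=0$) so large
that, for every $\tau_k$,
\begin{gather}
|w_k|+|\nabla w_k|\leq\eps_ks_k,\label{E:small}\\
\Hess w_k=\sum_{i,j}c_{jik}P_{ji}+R_k,\qquad\|R_k\|\leq\eps_k,\label{E:hess}\\
\frac2{c_0q_k}\leq r_{k-1}.\label{E:freq}
\end{gather}
We then put $r_k=d_k/\big((N+1)q_k\big)$.
\smallskip

\noindent{\bf Step 5: the phase.}
Consider the closed set
\[
Z_k=\bigcup_{i,j}\{x\in\R^m:\dist(\ell_{jik}(x),\Z)\leq\eta_k\},
\]
outside which $w_k$ vanishes. By Fubini's theorem, the average of $\mu(Z_k)$ over
$\tau_k\in[0,1]$ is at most $2m^2\eta_k\,\mu(\R^m)$. So we can fix $\tau_k$ with
\begin{equation}\label{E:Zk}
\mu(Z_k)\leq\eps_k.
\end{equation}
Finally, we set
\[
b_{j,k}=b_{j,k-1}+\sum_{i=1}^mc_{jik}.
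\]
This completes stage $k$.
\smallskip

By \eqref{E:small}, the series $w=\sum_kw_k$ converges in $\smoo^1$, and
$|w|+|\nabla w|\leq\eps$. The sequences $(b_{j,k})_k$ are non-decreasing. We
define
\[
b_j=\lim_{k\to\infty}b_{j,k},\qquad\Sigma_j=\{b_j\leq3\},\qquad
\Sigma=\Sigma_1\cup\dots\cup\Sigma_m.
\]
Each $\Sigma_j=\bigcap_k\{b_{j,k}\leq3\}$ is closed, and so $\Sigma$ is closed.

\subsection{Proof of Theorem~\ref{T:function}}
We check that $w$ and $\Sigma$ have the required properties.
\smallskip

\noindent{\bf Claim 1.} \emph{The matrices $\Hess W_k(x)$ converge at every
$x\in\R^m$. Their limit $H(x)$ satisfies $\|H(x)\|\leq7$, and
$H(x)\geq\mathrm{Id}$ if $x\notin\Sigma$. Moreover,
$\sup\|\Hess w_k\|\to0$ as $k\to\infty$.}
\smallskip

\noindent We have
\begin{equation}\label{E:increment}
0\leq b_{j,k}-b_{j,k-1}=\sum_ic_{jik}\leq1/k.
\end{equation}
By \eqref{E:cutoff}, this increment is zero wherever $b_{j,k-1}\geq4$. By
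induction, $0\leq b_{j,k}\leq5$ for all $j$ and $k$. The series
$\sum_kc_{jik}(x)$ therefore converge, and \eqref{E:hess} shows that
$\Hess W_k(x)$ converges. By \eqref{E:P} and \eqref{E:hess},
\[
\big\|H(x)-\diag\big(b_1(x),\dots,b_m(x)\big)\big\|
\leq\frac3N\sum_{j=1}^mb_j(x)+\sum_k\eps_k\leq\frac{15m}{N}+\eps\leq2.
\]
Since $0\leq b_j\leq5$, we get $\|H(x)\|\leq7$. If $x\notin\Sigma$, then
$b_j(x)>3$ for every $j$, and so $H(x)\geq\mathrm{Id}$. Finally, \eqref{E:P},
\eqref{E:hess} and \eqref{E:increment} give
$\|\Hess w_k\|\leq2m/k+\eps_k$.\claimend
\smallskip

\noindent{\bf Claim 2.} \emph{The function $w$ is twice differentiable, and
$\Hess w=H$.}
\smallskip

\noindent Fix $x$. Given $y$ with $0<|y-x|\leq s_1$, let $k$ be the index for
which $s_{k+1}<|y-x|\leq s_k$. Note that $k\to\infty$ as $y\to x$. We write
$w=W_{k-1}+w_k+(w-W_k)$ and treat the three terms separately. By \eqref{E:sk},
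\[
\big|\nabla W_{k-1}(y)-\nabla W_{k-1}(x)-\Hess W_{k-1}(x)(y-x)\big|
\leq|y-x|/k.
\]
Next,
\[
|\nabla w_k(y)-\nabla w_k(x)|\leq|y-x|\,\sup\|\Hess w_k\|.
\]
Lastly, by \eqref{E:small}, at every point we have
\[
|\nabla(w-W_k)|\leq\sum_{l>k}\eps_ls_l\leq2^{-k}s_{k+1}\leq2^{-k}|y-x|.
\]
Adding these estimates and using Claim~1, we obtain
\[
\nabla w(y)-\nabla w(x)=H(x)(y-x)+o(|y-x|)\qquad\text{as }y\to x.
\]
This proves the claim.\claimend
\smallskip

\noindent{\bf Claim 3.} \emph{The function $w$ is $\smoo^\infty$ on
$\R^m\setminus\Sigma$.}
\smallskip

\noindent Let $x\notin\Sigma$. There are an index $l$, a number $\theta>0$ and a
neighbourhood $U$ of $x$ such that $b_{j,l}>3+\theta$ on $U$ for all $j$. If
$k>\max\{l,1/\theta\}$, then \eqref{E:cutoff} shows that every $\chi_{j,k}$
vanishes on $U$. So only finitely many of the $w_k$ are non-zero on $U$.\claimend
\smallskip

It remains to show that $\Sigma$ contains no non-degenerate continuum. The
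\emph{walls} of stage $k$ are the sets
\[
E_{jik}=\{x\in\R^m:\dist(\ell_{jik}(x),\Z)\leq d_k\}.
\]
On $E_{jik}$ we have $h_k''\circ\ell_{jik}=1$.
\smallskip

\noindent{\bf Claim 4.} \emph{Fix $j$ and $k$. Every continuum $K$ with
$\diam K\geq r_{k-1}$ contains a continuum $K'$ with $\diam K'\geq r_k$ that lies
in $E_{jik}$ for some $i$.}
\smallskip

\noindent By \eqref{E:basis} and \eqref{E:freq}, there is an $i$ such that the
interval $\ell_{jik}(K)$ has length at least $2$. Choose $x\in K$ with
$\ell_{jik}(x)\in\Z$. Since $|v_{ji}|\leq N+1$, we have
$|\ell_{jik}-\ell_{jik}(x)|\leq d_k$ on $\overline B(x,r_k)$. So this ball lies in
$E_{jik}$, and it does not contain $K$ because $2d_k<2$. Result~\ref{R:bump} now
provides $K'$.\claimend
\smallskip

\noindent{\bf Claim 5.} \emph{The set $\Sigma$ contains no non-degenerate
continuum.}
\smallskip

\noindent By Lemma~\ref{L:union}, it is enough to prove this for each $\Sigma_j$.
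Suppose that $K\subset\Sigma_j$ is a non-degenerate continuum. As $r_k\to0$,
there is an $l$ with $\diam K\geq r_l$. Repeated use of Claim~4 gives continua
\[
K\supset K_{l+1}\supset K_{l+2}\supset\cdots,
\]
where $K_k$ has diameter at least $r_k$ and lies in a wall $E_{ji_kk}$. Choose
$x\in\bigcap_kK_k$. Since $x\in\Sigma_j$, we have $b_{j,k-1}(x)\leq3$ for every
$k$. So $\chi_{j,k}(x)=1$ by \eqref{E:cutoff}, and hence
$c_{ji_kk}(x)=1/(mk)$ for every $k>l$. Therefore
\[
3\geq b_j(x)\geq\sum_{k>l}\frac1{mk}=\infty,
\]
which is absurd.\claimend
\smallskip

Claims 1--3 give (a) and (c), and Claim~5 is (b). If
$x\notin Z=\bigcup_kZ_k$, then each $w_k$ vanishes in a neighbourhood of $x$.
Thus $w(x)=0$, $\nabla w(x)=0$ and, by Claim~2, $\Hess w(x)=0$. Since
$\mu(Z)\leq\eps$ by \eqref{E:Zk}, we have (d). \qed

\section{Visibility domains of arbitrary shape}\label{S:main}

\subsection{A criterion for visibility}
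The following criterion is essentially a special case of
\cite[Theorem~1.4]{BZ23}, and we prove it only for the reader's convenience. The
passage to a Hausdorff limit, which lets one avoid the totally disconnected set,
is as in the proof of \cite[Theorem~1.6]{CGMS}. The length estimate is that of
\cite{BZ17}.

\begin{proposition}\label{P:criterion}
Let $\OM$ and $\rho$ be as in Lemma~\ref{L:estimates}. Let $S\subset\bdy\OM$ be
compact and totally disconnected. Suppose that $\rho(z)-\frac12|z|^2$ is convex
near every point of $\bdy\OM\setminus S$. Then $\OM$ is a visibility domain.
\end{proposition}

\begin{proof}
A $(\lambda,\kappa)$-almost-geodesic $\sigma$ satisfies
\begin{equation}\label{E:quasi}
\int_s^tF_\OM(\sigma;\sigma')\leq A\,k_\OM(\sigma(s),\sigma(t))+B
\qquad\text{for all }s\leq t,
\end{equation}
with $A=\lambda^2$ and $B=\lambda^2\kappa$. This is the only property of
almost-geodesics that we use.

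If $\OM$ is not a visibility domain, then there are distinct points
$p,p'\in\bdy\OM$ and absolutely continuous curves $\sigma_\nu$, satisfying
\eqref{E:quasi} with fixed $A$ and $B$, whose end points tend to $p$ and $p'$ and
for which
\[
\eta_\nu=\max(\delta_\OM\circ\sigma_\nu)\longrightarrow0.
\]
After passing to a subsequence, the images of the $\sigma_\nu$ converge in the
Hausdorff distance to a continuum $L\subset\bdy\OM$ containing $p$ and $p'$.
Since $S$ is totally disconnected, there is a point $q\in L\setminus S$. We may
assume that $q\neq p'$. Choose $r<|q-p'|$ so small that
Lemma~\ref{L:estimates}(2) applies on $B(q,r)$. For large $\nu$, the curve
$\sigma_\nu$ meets $B(q,r/4)$ and has an end point outside $B(q,r)$. So there is
a compact interval $I_\nu$ such that
\begin{equation}\label{E:long}
\sigma_\nu(I_\nu)\subset B(q,r),\qquad\int_{I_\nu}|\sigma_\nu'|\geq r/2.
\end{equation}

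Let $t_\nu$ be a point at which $\delta_\OM\circ\sigma_\nu$ attains its maximum
on $I_\nu$, and put
$\psi_\nu(t)=\int_{t_\nu}^tF_\OM(\sigma_\nu;\sigma_\nu')$. By \eqref{E:quasi},
the triangle inequality and Lemma~\ref{L:estimates}(1),
\[
|\psi_\nu(t)|\leq A\Big(2C_0+\log\frac1{\delta_\OM(\sigma_\nu(t))}\Big)+B
\qquad\text{for }t\in I_\nu.
\]
Hence $\delta_\OM(\sigma_\nu(t))\leq G_\nu(\psi_\nu(t))$ on $I_\nu$, where
\[
G_\nu(s)=\min\big\{\eta_\nu,\ e^{2C_0+(B-|s|)/A}\big\}.
\]
The function $\psi_\nu$ is non-decreasing and absolutely continuous. By
Lemma~\ref{L:estimates}(2) and a change of variable,
\[
\int_{I_\nu}|\sigma_\nu'|
\leq C_1\int_{I_\nu}G_\nu(\psi_\nu(t))^{1/2}\,\psi_\nu'(t)\,dt
\leq C_1\int_\R G_\nu(s)^{1/2}\,ds.
\]
The last integral tends to $0$ by dominated convergence. This contradicts
\eqref{E:long}.
\end{proof}

\begin{remark}
In \cite{NOT}, visibility is defined by means of all curves that satisfy
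\eqref{E:quasi}, and not just almost-geodesics. The proof above shows that our
domains have the visibility property in that sense too.
\end{remark}

\subsection{Proof of Theorem~\ref{T:main}}
Choose $\rho_0\in\smoo^\infty(\C^n)$, equal to $1$ outside a large ball, such
that $D=\{\rho_0<0\}$, $\bdy D=\{\rho_0=0\}$ and $\nabla\rho_0\neq0$ on $\bdy D$.
Put $\Lambda=1+\sup\|\Hess\rho_0\|$. Apply Theorem~\ref{T:function} on
$\C^n=\R^{2n}$, with $\mu$ the area measure of $\bdy D$ and with a small number
$\eps'<\eps$ in place of $\eps$. With the resulting $w$ and $\Sigma$, define
\[
\rho=\rho_0+\Lambda w,\qquad\OM=\{\rho<0\},\qquad S=\Sigma\cap\bdy\OM.
\]
Then $\rho$ is twice differentiable,
$\|\rho-\rho_0\|_{\smoo^1}\leq\Lambda\eps'$, and $\|\Hess\rho\|\leq8\Lambda$.
\smallskip

Let $\nu$ be the outward unit normal field of $\bdy D$. Use the coordinates
$(y,t)\mapsto y+t\nu(y)$ on a tube $\bdy D\times(-t_0,t_0)$, so thin that
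$\bdy\rho_0/\bdy t\geq2c$ on it for some $c>0$. If $\eps'$ is small, then
$\bdy\rho/\bdy t\geq c$ on the tube, and $\rho$ has the same sign as $\rho_0$
outside the part of the tube where $|t|<t_0/2$. By the implicit function theorem,
$\{\rho=0\}$ is a graph $t=\phi(y)$, where $\phi\in\smoo^1(\bdy D)$ and
$\|\phi\|_{\smoo^1}\to0$ as $\eps'\to0$. Fix
$\vartheta\in\smoo_c^\infty((-t_0,t_0))$ with $\vartheta(0)=1$. Let $\Phi$ be the
map $(y,t)\mapsto(y,t+\vartheta(t)\phi(y))$ on the tube and the identity
elsewhere. For small $\eps'$, it is a $\smoo^1$ diffeomorphism of $\C^n$ with
$\Phi(D)=\OM$ and $\|\Phi-\mathrm{id}\|_{\smoo^1}<\eps$. In particular, $\OM$ is
a bounded domain, and (1) holds.
\smallskip

Near any point of $\bdy\OM$ we can write $\bdy\OM$ as a graph
$x_{2n}=\varphi(x')$ with $\varphi\in\smoo^1$ and
\[
\nabla\varphi(x')=-\frac{\nabla_{x'}\rho}{\bdy\rho/\bdy x_{2n}}
\big(x',\varphi(x')\big).
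\]
The right-hand side is differentiable at every point, so $\bdy\OM$ is twice
differentiable. Its second fundamental form is the restriction of
$\Hess\rho/|\nabla\rho|$ to the tangent space, and this has norm at most
$8\Lambda/c$. This proves (2).
\smallskip

The set $S$ is compact and contains no non-degenerate continuum, so it is totally
disconnected. On the open set $\C^n\setminus\Sigma$, the function $\rho$ is
$\smoo^\infty$ and
\[
\Hess\rho=\Hess\rho_0+\Lambda\Hess w\geq\mathrm{Id}.
\]
This proves (3). It also shows that the hypotheses of
Proposition~\ref{P:criterion} are satisfied, so $\OM$ is a visibility domain.
\smallskip

By Theorem~\ref{T:function}(d), the functions $\rho$ and $\rho_0$ have the same
value, gradient and Hessian at all points of $\bdy D$ outside a set of area at
most $\eps'$. This proves (4).
\smallskip

Finally, suppose that $D$ is not pseudoconvex. Then the Levi form of $\bdy D$ has
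a negative eigenvalue on a non-empty open subset of $\bdy D$. If $\eps$ is less
than the area of this subset, then by (4) the Levi form of $\bdy\OM$ has a
negative eigenvalue at some point. By Lemma~\ref{L:Levi}, $\OM$ is not
pseudoconvex. \qed

\section{The Levi form of a visibility domain}\label{S:converse}

In this section we prove Theorem~\ref{T:converse}. As in \cite{NOT}, visibility
is violated by pushing a short complex-tangential curve into the domain. The
estimate for the Kobayashi metric used there is stated for $\smoo^2$ boundaries,
so we replace it by an explicit family of discs.

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Suppose that the second fundamental form is continuous at $p\in\bdy\OM$, and that
the Levi form has a negative eigenvalue at $p$. Near $p$ we use a defining
function of the form $\rho=x_{2n}-\varphi(x')$. Then $\Hess\rho$, as a function
on a neighbourhood of $p$ in $\C^n$, is continuous at $p$. Let $\Psi$ and
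$u=\rho\circ\Psi$ be as in Lemma~\ref{L:Levi}. The function $u$ is twice
differentiable near $0\in\C^2$, and $\Hess u$ is continuous at $0$. The vector
field
\[
X=\Big(1,\ -\frac{\bdy u/\bdy\zeta_1}{\bdy u/\bdy\zeta_2}\Big)
\]
is continuous near $0$. It satisfies $X(0)=(1,0)$ and
\begin{equation}\label{E:tangent}
du(a)\big(\zeta X(a)\big)=0\qquad\text{for all }\zeta\in\C.
\end{equation}
By \eqref{E:normal} and continuity at $0$, there is $r>0$ with the following
properties. The set $\Psi(B(0,5r))$ lies in the neighbourhood of $p$ on which
$\rho$ defines $\OM$. For all $a,z\in B(0,5r)$, we have $|X(a)|\leq2$ and
$\bdy u/\bdy(\re\zeta_2)(z)>0$, and $\Hess u(z)$ is negative definite on the
complex line $\C X(a)$. Write $e_2=(0,1)$.
\smallskip

\noindent{\bf Claim.} \emph{If $|a|\leq r$, $u(a)=0$ and $0<\eta<r$, then
$\Psi\big(a+r\zeta X(a)-\eta e_2\big)\in\OM$ for all $\zeta\in\D$.}
\smallskip

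\noindent Fix $\zeta\in\D$. The function $s\mapsto u(a+sr\zeta X(a))$ on $[0,1]$
has a non-positive second derivative at every point, so it is concave. By
\eqref{E:tangent}, it vanishes together with its derivative at $s=0$. Hence
$u(a+r\zeta X(a))\leq0$. Moving in the direction $-e_2$ strictly decreases $u$,
and all the points involved lie in $B(0,5r)$.\claimend
\smallskip

By Peano's existence theorem, there are $T\in(0,\kappa]$ and a $\smoo^1$ curve
$\alpha:[0,T]\to B(0,r)$ with $\alpha(0)=0$ and $\alpha'=rX(\alpha)$. By
\eqref{E:tangent}, $u\circ\alpha=0$. For $0<\eta<r$ put
\[
\sigma_\eta(t)=\Psi\big(\alpha(t)-\eta e_2\big),\qquad t\in[0,T].
\]
The Claim, with $a=\alpha(t)$, gives a holomorphic map $\D\to\OM$ whose value at
$0$ is $\sigma_\eta(t)$ and whose derivative at $0$ is $\sigma_\eta'(t)$. So
$F_\OM(\sigma_\eta;\sigma_\eta')\leq1$. Since $k_\OM$ is the integrated form of
$F_\OM$ and $T\leq\kappa$,
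\[
\lambda^{-1}|s-t|-\kappa\leq0\leq
k_\OM(\sigma_\eta(s),\sigma_\eta(t))\leq|s-t|
\qquad\text{for all }s,t\in[0,T].
\]
Thus each $\sigma_\eta$ is a $(\lambda,\kappa)$-almost-geodesic. As $\eta\to0$,
these curves converge uniformly to the curve $\Psi\circ\alpha$, which lies in
$\bdy\OM$. Its end points are distinct, because $\Psi$ is injective and the first
coordinate of $\alpha(T)$ is $rT$. This contradicts the assumption that $\OM$ is
a $(\lambda,\kappa)$-visibility domain, and proves the first assertion.
\smallskip

In each graph chart, $\Hess\varphi$ is the pointwise limit of difference
quotients of the continuous map $\nabla\varphi$. So its points of continuity form
a dense $G_\delta$ set. These correspond exactly to the points of continuity of
the second fundamental form, and the last assertion follows.
\end{proof}

\section{Examples}\label{S:examples}

Throughout this section, $n\geq2$. The first example proves
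Corollary~\ref{C:Bracci}.

\begin{example}[A dented ball]
Let $e=(1,0,\dots,0)\in\C^n$. Near the point $e/2$, the sphere $\bdy B(2e,3/2)$
is a radial graph $\{R(\omega)\omega\}$ over a neighbourhood of $e$ in the unit
sphere. Shrink this neighbourhood, and extend $R$ to a smooth positive function
on the whole unit sphere. The star-shaped domain
\[
D=\{t\omega:|\omega|=1,\ 0\leq t<R(\omega)\}
\]
has smooth boundary, and $\overline D$ is diffeomorphic to the closed ball. Near
$e/2$ it coincides with the exterior of $\overline B(2e,3/2)$, so it is not
pseudoconvex. For small $\eps$, the domain $\OM$ given by Theorem~\ref{T:main}
has all the properties listed in Corollary~\ref{C:Bracci}. Being
non-pseudoconvex, it is neither taut nor complete for the Kobayashi distance.
\end{example}

The next example proves Corollary~\ref{C:measure}.

\begin{example}[A boundary that is mostly concave]
There is $c=c(n)>0$ such that, for every positive integer $k$, the ball
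$B(0,1/2)$ contains $k^{2n}$ pairwise disjoint closed balls of radius $c/k$. Let
$D$ be the unit ball with these balls removed. The Levi form of $\bdy D$ is
negative definite on the small spheres, and their total area is a constant
multiple of $k$. Given $\theta<1$, fix $k$ so large that they carry more than the
proportion $\theta$ of the area of $\bdy D$. Now apply Theorem~\ref{T:main}. By
part (1), the area of $\bdy\OM$ tends to that of $\bdy D$ as $\eps\to0$. By part
(4), the Levi form of $\bdy\OM$ is negative definite on all of the small spheres
except for a set of area less than $\eps$. So $\OM$ has the required property
when $\eps$ is small.

The complement of $\OM$ has bounded components, and by Hartogs' theorem every
holomorphic function on $\OM$ extends across them. Thus a visibility domain with
$\smoo^{1,1}$ boundary can have holes with non-empty interior.
\end{example}

\begin{example}[Exhaustions]
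Let $G\subset\C^n$ be any domain, and let $D_1\Subset D_2\Subset\cdots$ be an
exhaustion of $G$ by smoothly bounded domains. Apply Theorem~\ref{T:main} to
$D_{2k}$, with $\eps$ so small that the resulting domain $\OM_k$ satisfies
$D_{2k-1}\Subset\OM_k\Subset D_{2k+1}$. Then $G$ is the increasing union of the
relatively compact visibility domains $\OM_k$, each of which has a twice
differentiable boundary of bounded curvature. By Result~\ref{R:NOT}, an
exhaustion by visibility domains with $\smoo^2$ boundary can exist only if $G$ is
pseudoconvex.
\end{example}

\end{document}
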